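# Character Tables and the Generation of Sylow Subgroups of Solvable Groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $P$ be a Sylow $p$-subgroup of a finite solvable group $G$. We show that the character table of $G$ detects whether $N_G(P)/PC_G(P)$ is nilpotent. When it is, we compute from the table the minimal number of generators of $P$ and the isomorphism types of $P/P'$ and $Z(P)$. This covers every group of order $p^aq^b$. We also determine $P/P'$ for the $p$-solvable groups having a $p$-element that lies in a unique Sylow $p$-subgroup.

## 1. Introduction

Brauer's Problem 12 [Bra63] asks how much of a Sylow $p$-subgroup $P$ of a finite group $G$ is visible in the character table $X(G)$. One line of work concerns the minimal number $d(P)$ of generators of $P$. Counting Galois-fixed height zero characters in the principal block detects $d(P)=1$ for $p\le 3$ [RSV20] and $d(P)=2$ for $p=2$ [NRSV21]. Ketchum [Ket25] proved the corresponding criterion for $d(P)=2$ and $p=3$ in almost simple groups, and one direction of it holds for all groups by [KMRS26]. Moretó and Sambale [MS23] showed that $X(G)$ detects 2-generation when $G$ is $p$-constrained. Navarro and Sambale [NS23] showed that it detects $|P:P'|=p^2$ and $|P:Z(P)|=p^2$.

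Each of these theorems tests for one small value of an invariant. The underlying question is whether $X(G)$ determines $d(P)$, $|P:P'|$ and $|Z(P)|$ themselves, and the last two cases are singled out as very difficult in [NS23]. Counting characters is not enough. The group $(C_3^2\rtimes C_2)\times C_3$, with $C_2$ inverting $C_3^2$, and the Frobenius group $C_3^4\rtimes C_8$ both have $18$ characters of the kind counted in [Ket25], while $d(P)$ is $3$ and $4$ respectively.

Our main result places no restriction on the prime, on the structure of $P$, or on the $p$-length of $G$.

**Theorem A.** *Let $G$ be a finite solvable group, $p$ a prime and $P\in\operatorname{Syl}_p(G)$. Then $X(G)$ determines whether the automizer $N_G(P)/PC_G(P)$ is nilpotent. If it is, then $X(G)$ determines the order of the automizer and the isomorphism types of $P/P'$ and $Z(P)$. In particular, it determines $d(P)$.*

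The hypothesis holds whenever a Hall $p'$-subgroup of $G$ is nilpotent. With Burnside's $p^aq^b$-theorem this gives the following.

**Corollary B.** *Let $G$ and $H$ be groups of order $p^aq^b$ with the same character table, and let $P\in\operatorname{Syl}_p(G)$ and $Q\in\operatorname{Syl}_p(H)$. Then $d(P)=d(Q)$, $P/P'\cong Q/Q'$ and $Z(P)\cong Z(Q)$.*

One cannot prove this by recovering the character table of $P$. Indeed, [MS23] exhibits two groups of order $2^33^5$ with the same table whose Sylow $3$-subgroups have different tables.

A $p$-element is *picky* if it lies in a unique Sylow $p$-subgroup. Groups without picky elements are studied in [MMM24], and they appear to be rare. Our reduction also gives the following result.

**Theorem C.** *Let $G$ be a finite $p$-solvable group. Then $X(G)$ determines which classes consist of picky $p$-elements. If there is such a class, then $X(G)$ determines $|N_G(P)|$ and the isomorphism type of $P/P'$.*

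For odd $p$, and once a picky class is known, the order $|P:P'|$ can also be extracted from the main theorem of [MNR25]. Earlier results on $|N_G(P)|$ for $p$-solvable groups were obtained by Navarro and Rizo [NR16] from a Brauer–Wielandt formula.

We do not settle the question for all finite groups, or even for all solvable groups. Proposition 4.2 restricts the form of a solvable counterexample for $P/P'$, and Remark 3.5 shows where our argument stops.

In Section 2 we express $P/P'$ and $Z(P)$ through the numbers of fixed points of $P$ on certain $G$-sets. The table readily gives these numbers modulo $p$. In Section 3 we recover their exact values when $N_G(P)/P$ is nilpotent, and we show that the table recognizes this hypothesis. Section 4 completes the proofs. The classification of finite simple groups is not used.

## 2. Preliminaries and initial results

**Notes on notation:** Throughout, $P\in\operatorname{Syl}_p(G)$ and $E_G=N_G(P)/P$. For $N\trianglelefteq G$ we write $N_N(P)=N\cap N_G(P)$. If $\Omega$ is a $G$-set, then $\Omega^P$ is its set of $P$-fixed points and $\Omega/N$ is its set of $N$-orbits. The sum of a subset $S$ in a group algebra is $\widehat S$.

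For $e\ge1$, let $\sigma_e$ be the automorphism of the $|G|$th cyclotomic field that fixes the $p'$-roots of unity and raises the $p$-power roots of unity to the power $1+p^e$. Its order is a power of $p$. For $p=3$, $\sigma_1$ is the automorphism used in [Ket25].

By the Frattini argument, $N_{G/N}(PN/N)=N_G(P)N/N$. Thus $E_{G/N}$ is a quotient of $E_G$. It is isomorphic to $E_G$ if $N$ is a $p$-group. If $N$ is a $p'$-group, then $N_N(P)=C_N(P)$ embeds in $E_G$ and $E_{G/N}\cong E_G/C_N(P)$.

We begin with what is known to be visible in the table.

**Lemma 2.1.** *The table $X(G)$ determines the following.*

1. *The class sizes, the class multiplication constants, and the normal subgroups $N$ with their orders. Also $X(G/N)$ and the map from classes of $G$ to classes of $G/N$.*
2. *For each class $g^G$, the primes dividing the order of $g$ and the classes of $g_p$ and $g_{p'}$.*

*Proof.* Part (1) is standard, and the first claim of (2) is Higman's theorem [Is76, Theorem 8.21]. For a prime $q$, the class of $g_{q'}$ is the unique $q$-regular class whose column is congruent to that of $g$ modulo a maximal ideal containing $q$ [Is76, Theorem 8.20]. Taking $q=p$ gives $g_{p'}$. Taking all $q\ne p$ in succession gives $g_p$. ∎

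For a class function $\alpha$ of $G$ and $N\trianglelefteq G$, put
$$\alpha^{(N)}(gN)=\frac1{|N|}\sum_{n\in N}\alpha(gn).$$
This is the average of $\alpha$ over the classes of $G$ that map to the class of $gN$, weighted by their sizes. It can therefore be computed from $X(G)$ and the values of $\alpha$ on those classes. If a module affords $\alpha$, then its $N$-fixed points afford $\alpha^{(N)}$.

**Lemma 2.2.** *Let $\Omega$ be a transitive $G$-set with $p\nmid|\Omega|$, and let $N\trianglelefteq G$.*

1. *$\Omega^P$ is nonempty, and $N_G(P)$ is transitive on it.*
2. *If $\Delta\in(\Omega/N)^P$, then $\Delta^P$ is nonempty and $N_N(P)$ is transitive on it.*
3. *For such $\Delta$ we have $|\Omega^P|=|(\Omega/N)^P|\,|\Delta^P|$.*

*Proof.* Part (1) follows from Sylow's theorem in a point stabilizer. Since $|\Delta|$ divides $|\Omega|$, part (2) is part (1) for the group $NP$. The map $\Omega^P\to(\Omega/N)^P$ is then surjective and $N_G(P)$-equivariant, so its fibres have equal size. This gives (3). ∎

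Let $a_e(G)$ be the number of linear characters $\lambda$ of $P$ with $\lambda^{p^e}=1$. These numbers determine $P/P'$ up to isomorphism, and $a_1(G)=p^{d(P)}$. The argument with linear constituents in the next lemma is the one used in [NS23] and [MS23] to locate the cores of $P'$ and $\Phi(P)$.

**Lemma 2.3.** *Let $V$ be an abelian normal $p$-subgroup of $G$. Let $\mathcal O_e$ be the set of $G$-orbits on $\operatorname{Irr}(V)$ lying under some $\sigma_e$-fixed $\chi\in\operatorname{Irr}(G)$ of $p'$-degree. Then every $O\in\mathcal O_e$ has $p'$-size, and*
$$a_e(G)=a_e(G/V)\sum_{O\in\mathcal O_e}|O^P|.$$
*Moreover, $X(G)$ determines $\mathcal O_e$ and the permutation character of $G$ on each $O\in\mathcal O_e$.*

*Proof.* Let $B$ be the group of restrictions $\lambda_V$, where $\lambda$ is a linear character of $P$ with $\lambda^{p^e}=1$. Then $a_e(G)=a_e(G/V)|B|$, and $B$ is an $N_G(P)$-invariant subset of $\operatorname{Irr}(V)^P$.

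For such $\lambda$, the character $\lambda^G$ is $\sigma_e$-fixed and has $p'$-degree. As $\sigma_e$ has $p$-power order, it fixes some irreducible constituent of $p'$-degree. Hence the orbit of $\lambda_V$ belongs to $\mathcal O_e$.

Conversely, let $\chi$ be a $\sigma_e$-fixed irreducible character of $p'$-degree lying over $O$. Then $|O|$ divides $\chi(1)$. By the same argument, $\chi_P$ has a $\sigma_e$-fixed linear constituent $\lambda$, and $\lambda^{p^e}=1$. So $O$ meets $B$, and $O^P\subseteq B$ by Lemma 2.2(1). This proves the formula.

Two irreducible characters $\chi,\psi$ lie over the same orbit $O$ exactly when $[\chi_V,\psi_V]\neq0$, and then $|O|=\chi(1)^2/[\chi_V,\chi_V]$. Thus the orbits, their sizes and the set $\mathcal O_e$ are determined by $X(G)$.

Let $O\in\mathcal O_e$ and $\mu\in O^P$. Since $\mu$ has $p$-power order and extends to $P$, it extends to its stabilizer $G_\mu$ [Is76, Theorem 6.26]. So some irreducible character over $O$ has degree $|O|$. Let $\chi$ be any such character, afforded by $U$. Then $U$ is the direct sum of one-dimensional $V$-eigenspaces indexed by $O$, and $\operatorname{End}_V(U)$ is the permutation module on $O$. Its character is $(\chi\overline\chi)^{(V)}$. ∎

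Let $z_e(G)$ be the number of $z\in Z(P)$ with $z^{p^e}=1$. These numbers determine $Z(P)$ up to isomorphism.

**Lemma 2.4.** *Let $\mathcal K_e$ be the set of classes $K$ of $p$-elements such that $p\nmid|K|$ and $\sigma_e$ fixes all character values on $K$. Let $G$ act on each $K$ by conjugation. Then*
$$z_e(G)=\sum_{K\in\mathcal K_e}|K^P|.$$
*Moreover, $X(G)$ determines $\mathcal K_e$ and the values of the permutation character of each $K\in\mathcal K_e$ on the $p$-regular classes.*

*Proof.* The $p$-elements of $C_G(P)$ are the elements of $Z(P)$. For $z\in Z(P)$, the character values at $z$ are $\sigma_e$-fixed if and only if $z$ is conjugate to $z^{1+p^e}$. The automorphism $z\mapsto z^{1+p^e}$ of $\langle z\rangle$ has $p$-power order, whereas $|N_G(\langle z\rangle):C_G(z)|$ is prime to $p$. So this conjugacy holds exactly when $z^{p^e}=1$, and the formula follows.

If $c$ is $p$-regular, the number of elements of $K$ commuting with $c$ is
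$$\frac{|\{g\in G: g_p\in K,\ g_{p'}\in c^G\}|}{|c^G|}.$$
Now apply Lemma 2.1. ∎

## 3. Groups with nilpotent Sylow automizer

In this section we compute $|\Omega^P|$ from the permutation character of $\Omega$ when $E_G$ is nilpotent. We then show that $X(G)$ detects whether $E_G$ is nilpotent.

**The setting of Lemmas 3.1 and 3.2.** Let $E$ be a nilpotent $p'$-group and $A\trianglelefteq E$. Let $\mathcal Z\subseteq\mathbb F_pA$ be the algebra with basis the sums $\widehat C$ of the $E$-classes $C\subseteq A$. For $L\trianglelefteq E$ with $L\le A$, put $\varepsilon_L=\widehat L/|L|\in\mathcal Z$.

The first lemma is a modular version of the fact that a non-central element of a nilpotent group is a zero of some irreducible character [INW99].

**Lemma 3.1.** *A basis element $\widehat C$ is invertible in $\mathcal Z$ if and only if $|C|=1$.*

*Proof.* Central elements are invertible. Suppose that $a\in C$ is not central, say $a\in Z_i(E)\setminus Z_{i-1}(E)$ with $i\geq2$, and put $L=A\cap Z_{i-2}(E)$. The map $x\mapsto[a,x]L$ is a nontrivial homomorphism from $E$ to $Z(E/L)$. Write its image as $D/L$, so that $D\trianglelefteq E$ and $L<D\le A$.

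The class of $aL$ in $E/L$ is the coset $aD/L$, and the fibres of $C\to aD/L$ have equal size. Hence $\widehat C\varepsilon_L$ is a scalar multiple of $a\widehat D$. It follows that $\widehat C(\varepsilon_L-\varepsilon_D)=0$, while $\varepsilon_L\neq\varepsilon_D$. ∎

**Lemma 3.2.** *Let $B\le A$ be any subgroup, and put*
$$w=\frac1{|E|}\sum_{x\in E}\widehat{B^x}=\sum_C\frac{|C\cap B|}{|C|}\,\widehat C\in\mathcal Z .$$
*Then the integer $|A:B|$ is determined by the structure constants of $\mathcal Z$ and the coordinates of $w$, all taken in $\mathbb F_p$.*

*Proof.* We use induction on $\dim\mathcal Z$. If the dimension is $1$, then $A=1$. Otherwise $Z=A\cap Z(E)$ is nontrivial. By Lemma 3.1, its elements are exactly the invertible basis elements of $\mathcal Z$. Such an element lies in $B$ exactly when its coefficient in $w$ is nonzero. This gives the integers $|Z|$ and $|B\cap Z|$, and the idempotent $\varepsilon_Z$.

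Use bars for images modulo $Z$, and let $\overline{\mathcal Z}$ and $\overline w$ be the objects attached to $\overline B\le\overline A\trianglelefteq\overline E$. The natural map restricts to an algebra isomorphism $\mathcal Z\varepsilon_Z\to\overline{\mathcal Z}$.

Multiplication by $Z$ permutes the basis of $\mathcal Z$. The orbit sums are the elements $\widehat{CZ}$, and the isomorphism sends $\widehat{CZ}/|Z|$ to the class sum of $\overline C$. It also sends $w\varepsilon_Z/|B\cap Z|$ to $\overline w$. So the data of the lemma are known for $\overline E$, and $\dim\overline{\mathcal Z}<\dim\mathcal Z$. Finally,
$$|A:B|=|Z:B\cap Z|\,|\overline A:\overline B|.\qquad∎$$

**Proposition 3.3.** *Let $G$ be $p$-solvable with $E_G$ nilpotent. Let $\Omega$ be a transitive $G$-set of $p'$-size, with permutation character $\pi$. Then $|\Omega^P|$ is determined by $X(G)$ and the values of $\pi$ on the $p$-regular classes. Also, $|E_G|$ is determined by $X(G)$.*

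*Proof.* We use induction on $|G|$, the case $G=1$ being trivial. Let $N$ be a minimal normal subgroup of $G$, and note that $E_{G/N}$ is nilpotent.

If $N$ is a $p$-group, it acts trivially on $\Omega$ and $E_{G/N}\cong E_G$. Every $p$-regular class of $G/N$ is the image of a $p$-regular class of $G$, so we are done by induction.

Now let $N$ be a $p'$-group. The permutation character of $\Omega/N$ is $\pi^{(N)}$. If $gN$ is $p$-regular, then so is every element of the coset $gN$. Hence the values of $\pi^{(N)}$ on $p$-regular classes are known, and induction gives $|(\Omega/N)^P|$ and $|E_{G/N}|$.

Let $H$ be the stabilizer of a point of $\Omega^P$, and put $A=C_N(P)$ and $B=A\cap H$. We regard $A$ as a normal subgroup of $E_G$. By Lemma 2.2 and the remarks opening Section 2,
$$|\Omega^P|=|(\Omega/N)^P|\,|A:B|,\qquad |E_G|=|E_{G/N}|\,|A| .$$
It remains to find the data required by Lemma 3.2.

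Let $K\subseteq N$ be a class of $G$. Then $K\cap A=K^P$ is empty if $p$ divides $|K|$. Otherwise it is a single $E_G$-class, by Lemma 2.2(1). So the basis of $\mathcal Z$ is indexed by the $G$-classes of $p'$-size in $N$.

For two such classes $K,K'$ and $x\in A$, the group $P$ acts on $\{(k,k')\in K\times K':kk'=x\}$. Its fixed points are the pairs in $A\times A$. Thus the structure constants of $\mathcal Z$ are the class multiplication constants of $G$ reduced modulo $p$.

Similarly, $P$ acts on $K$ and on $K\cap H$, with fixed point sets $K\cap A$ and $K\cap B$. For $x\in K$ we therefore have, in $\mathbb F_p$,
$$\frac{|K\cap B|}{|K\cap A|}=\frac{|K\cap H|}{|K|}=\frac{\pi(x)}{\pi(1)} .$$
This gives $w$, and Lemma 3.2 gives $|A:B|$. The same lemma with the trivial subgroup in place of $B$, for which $w=1$, gives $|A|$. ∎

We next show that the hypothesis can be read from the table. The character $\gamma$ in the proof is obtained by the standard construction of $q$-special characters [Gaj79].

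**Proposition 3.4.** *If $G$ is solvable, then $X(G)$ determines whether $E_G$ is nilpotent.*

*Proof.* We use induction on $|G|$. Fix a chief series $1=N_0<N_1<\dots<N_t=G$ and put $V=N_1$. We may assume that $E_{G/V}$ is nilpotent and that $V$ is a $q$-group with $q\ne p$.

Put $A=C_V(P)$, so that $N_G(P)/PA\cong E_{G/V}$. Since $V=A\times[V,P]$, restriction is an $N_G(P)$-equivariant bijection $\operatorname{Irr}(V)^P\to\operatorname{Irr}(A)$. We show that $E_G$ is nilpotent if and only if the following condition holds. It can be checked in $X(G)$.

> $(*)$ Let $O$ be a $G$-orbit of $p'$-size on $\operatorname{Irr}(V)$. Let $i\geq1$ be such that $|N_{i+1}:N_i|$ is prime to $pq$, and let $u\in N_{i+1}/N_i$ have $p'$-class size in $G/N_i$. Then for some $\chi\in\operatorname{Irr}(G)$ lying over $O$, the algebraic integer $(\chi\overline\chi)^{(N_i)}(u)$ is not divisible by $p$.

**Step 1: a congruence.** Fix $O$, $i$ and $u$ as in $(*)$, and write $N=N_i$ and $M=N_{i+1}$. After conjugating, we may assume that $P$ centralizes $u$.

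Let $U$ afford a character $\chi$ lying over $O$. For $\Delta\in O/N$, let $U_\Delta$ be the sum of the $V$-eigenspaces of $U$ belonging to the members of $\Delta$. Then $(\chi\overline\chi)^{(N)}$ is afforded by
$$\operatorname{End}_N(U)=\bigoplus_{\Delta\in O/N}\operatorname{End}_N(U_\Delta).$$
If $u$ fixes $\Delta$, let $t_\Delta$ be its trace on the corresponding summand. The group $P$ permutes the $\Delta$ fixed by $u$, and $t_\Delta$ is constant on the $P$-orbits. Therefore
$$(\chi\overline\chi)^{(N)}(u)\equiv\sum_{\Delta\text{ fixed by }P\text{ and }u}t_\Delta\pmod p. \tag{3.1}$$

**Step 2: if $E_G$ is nilpotent, then $(*)$ holds.** By the Frattini argument, $u=cN$ for some $c\in N_G(P)$, which we may take to have order prime to $pq$. As $E_G$ is nilpotent, $[A,c]\le P\cap V=1$. So $c$ fixes $O^P$ pointwise. By Lemma 2.2(2), $u$ fixes every member of $(O/N)^P$.

Choose $\mu\in O^P$ and put $T=G_\mu$ and $T_j=T\cap N_j$. Let $L$ be a Hall $q'$-subgroup of $T$. Starting from $\gamma_1=\mu$, we construct $L$-invariant characters $\gamma_j\in\operatorname{Irr}(T_j)$, each lying over the previous one, whose degrees and determinantal orders are powers of $q$.

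- If $T_{j+1}/T_j$ is a $q'$-group, then $T_{j+1}\le LT_j$, so $\gamma_j$ is invariant in $T_{j+1}$. It has a unique extension of $q$-power determinantal order [Is76, Corollary 8.16]. We take this extension as $\gamma_{j+1}$. It is $L$-invariant by uniqueness.
- If $T_{j+1}/T_j$ is a $q$-group, then $L$ acts coprimely on it, so some irreducible character over $\gamma_j$ is $L$-invariant [Is76, Theorem 13.28]. We take it as $\gamma_{j+1}$. By Clifford theory, its degree and determinantal order are again powers of $q$.

Put $\gamma=\gamma_t$ and $\chi=\gamma^G$, which is irreducible by the Clifford correspondence. Write $\gamma_{T\cap M}=f(\eta_1+\dots+\eta_k)$, where the $\eta_j$ are the distinct $T$-conjugates of $\gamma_{i+1}$. Both $f$ and $k$ are powers of $q$.

Each $\eta_j$ is the unique extension of $q$-power determinantal order of its irreducible restriction to $T\cap N$. Hence these restrictions are distinct. The $\mu$-eigenspace $U_\mu$ affords $\gamma$, so
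$$\operatorname{End}_{T\cap N}(U_\mu)=\operatorname{End}_{T\cap M}(U_\mu).$$
This space has dimension $f^2k$, and $T\cap M$ acts trivially on it.

Let $\Delta$ be the $N$-orbit of $\mu$. As an $N$-module, $U_\Delta$ is induced from $U_\mu$. Restriction to $U_\mu$ is therefore a $T$-equivariant isomorphism $\operatorname{End}_N(U_\Delta)\to\operatorname{End}_{T\cap N}(U_\mu)$. So the stabilizer $(T\cap M)N$ of $\Delta$ in $M$ acts trivially on $\operatorname{End}_N(U_\Delta)$. By conjugation, the corresponding statement holds for every member of $O/N$.

The right side of (3.1) is thus $f^2k\,|(O/N)^P|$. It is congruent to $f^2k\,|O/N|$, which is prime to $p$.

**Step 3: if $E_G$ is not nilpotent, then $(*)$ fails.** The normal $q$-complement of the nilpotent group $N_G(P)/PA$ acts nontrivially on $A$, since otherwise $A$ would be hypercentral in $E_G$. So it moves some $\mu\in\operatorname{Irr}(V)^P$. Let $O$ be the $G$-orbit of $\mu$, and let $T=G_\mu$.

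Then $PA\le N_T(P)$, and $|N_G(P):N_T(P)|$ is divisible by a prime $r\notin\{p,q\}$. Hence $N_T(P)$ lies in a normal subgroup $D$ of index $r$ in $N_G(P)$.

Let $i$ be maximal with $N_{N_i}(P)\le D$, so that $1\le i<t$. Put $N=N_i$ and $M=N_{i+1}$, and choose $c\in N_M(P)\setminus D$. Since $r$ divides $|N_M(P):N_N(P)|$, the chief factor $M/N$ is an $r$-group. Also $[c,P]\le P\cap M\le N$, so $P$ centralizes $u=cN$.

Suppose that $u$ fixes some $\Delta\in(O/N)^P$, and take $\nu\in\Delta^P$. Then $\nu^c\in\Delta^P$, and Lemma 2.2(2) gives
$$c\in N_{G_\nu}(P)\,N_N(P).$$
By Lemma 2.2(1), $N_{G_\nu}(P)$ is conjugate to $N_T(P)$ in $N_G(P)$, so it lies in $D$. Thus $c\in D$, a contradiction. The sum in (3.1) is therefore empty for every $\chi$ over $O$, and $(*)$ fails. ∎

**Remark 3.5.** The first assertion of Proposition 3.3 is false without nilpotency. Let $p=3$, let $F=\mathbb F_{2^9}$, and let $G=F\rtimes(F^\times\rtimes P)$, where $P$ is generated by $x\mapsto x^8$. Then $G$ contains subgroups $H_1\cong C_2^2\times C_3$ and $H_2\cong A_4$, both containing $P$.

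All involutions of $G$ are conjugate, so the permutation characters of $G/H_1$ and $G/H_2$ agree on the $3$-regular classes. However, $|N_G(P)|=168$, and $P$ has $14$ fixed points on $G/H_1$ and $56$ on $G/H_2$. This shows the limit of the method. It is not a counterexample to the general question.

## 4. Theorems A and C

We first treat picky elements.

**Lemma 4.1.** *Let $G$ be $p$-solvable.*

1. *$X(G)$ determines the classes of picky $p$-elements. If there is one, it determines $|N_G(P)|$.*
2. *If $y\in P$ is picky and $\Omega$ is a transitive $G$-set of $p'$-size, then $\Omega^P$ is the set of fixed points of $y$.*

*Proof.* For (2), the stabilizer of a point fixed by $y$ contains a Sylow $p$-subgroup of $G$ containing $y$. This subgroup must be $P$.

We prove (1) by induction on $|G|$. Let $N$ be a minimal normal subgroup and let $y\in P$. If $y$ is picky, then so is $yN$, because every Sylow $p$-subgroup of $G/N$ containing $yN$ is the image of one containing $y$. If $N$ is a $p$-group, the converse also holds and $E_G\cong E_{G/N}$.

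So assume that $N$ is a $p'$-group and that $yN$ is picky. The Sylow $p$-subgroups containing $y$ then lie in $PN$, and they are the groups $P^n$ with $n\in C_N(y)$. Hence $y$ is picky if and only if $C_N(y)=C_N(P)$.

We claim that this equality holds exactly when every $c\in C_N(y)$ has $p'$-class size in $G$. One direction is clear. For the other, $C_G(c)$ contains a Sylow $p$-subgroup of $G$ containing $y$, so $c\in C_N(P)^n$ for some $n\in C_N(y)$. Thus $C_N(y)$ is a union of conjugates of its subgroup $C_N(P)$, and the two groups are equal.

By Lemma 2.1, this condition can be checked on the classes of the elements $g$ with $g_p\in y^G$ and $g_{p'}\in N$. Finally, if $y$ is picky, then
$$|E_G|=|E_{G/N}|\,|C_N(y)|,\qquad |C_N(y)|=|C_G(y)|/|C_{G/N}(yN)|.\qquad∎$$

The two methods can be combined, one chief factor at a time.

**Proposition 4.2.** *Let $G$ be $p$-solvable. Suppose that for every chief factor $V$ of $p$-power order, the group $K=G/C_G(V)$ either cont a picky $p$-element or is solvable with $E_K$ nilpotent. Then $X(G)$ determines the isomorphism type of $P/P'$.*

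*Proof.* We compute $a_e(G)$ by induction on $|G|$. Let $V$ be a minimal normal subgroup. If $V$ is a $p'$-group, then $a_e(G)=a_e(G/V)$.

Otherwise, by Lemma 2.3, it suffices to find $|O^P|$ for $O\in\mathcal O_e$, and the permutation character $\pi$ of $O$ is known. The trivial orbit contributes $1$. Any other orbit generates $\operatorname{Irr}(V)$, so $\ker\pi=C_G(V)$. This gives $X(K)$.

By Lemma 4.1(1) and Proposition 3.4, this table shows which alternative holds for $K$. If $K$ has a picky element $y$, then $|O^P|=\pi(y)$ by Lemma 4.1(2). In the other case $|O^P|$ is given by Proposition 3.3. ∎

*Proof of Theorem A.* Put $\overline G=G/O_{p'}(G)$, whose table is determined by $X(G)$, and note that $\overline P\cong P$. By the Hall–Higman lemma, $C_{\overline G}(\overline P)\le\overline P$. It follows that $PC_G(P)=P\times C_{O_{p'}(G)}(P)$, and hence
$$N_G(P)/PC_G(P)\cong E_{\overline G}.$$
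We may therefore replace $G$ by $\overline G$, so that the automizer is $E_G$.

Proposition 3.4 decides whether $E_G$ is nilpotent. Suppose that it is. Then $E_K$ is nilpotent for every quotient $K$ of $G$, so Proposition 4.2 determines $P/P'$ and hence $d(P)$. Proposition 3.3 gives $|E_G|$. Together with Lemma 2.4, it also gives every $z_e(G)$, and hence $Z(P)$. ∎

Theorem C follows from Lemma 4.1 and Proposition 4.2, since the image of a picky element in a quotient is picky. Corollary B follows from Theorem A, since the automizer is then a $q$-group.
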